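\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\dx{\,dx}
\def\ZZ{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}

\begin{document}
\title{Discrete double-porosity models with arbitrary hard phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A lattice has a double-porosity limit when its bonds are of two kinds, whose strengths differ by a critical power of the spacing $\e$. If $\cH$ and $\cS$ are the sets of hard and soft bonds in $\ZZ^d$, a prototype is
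$$
\sum_{(k,k')\in\cH}\e^d\Bigl|\frac{u_k-u_{k'}}{\e}\Bigr|^2+\sum_{(k,k')\in\cS}\e^d|u_k-u_{k'}|^2+\sum_k\e^d g(\e k,u_k),
$$
with sites in $\frac1\e\Omega$. Braides, Chiad\`o Piat and Piatnitski \cite[Theorem 5.1]{BCP} computed the $\Gamma$-limit of nonconvex vectorial energies of this type when the medium is periodic and each of the $N$ hard phases has exactly one infinite component. With respect to strong convergence on these components the limit is
\begin{equation}\label{intro}
\sum_{j=1}^N\int_\Omega f^j_{\hom}(\nabla u_j)\dx+m_0|\Omega|+\int_\Omega\varphi(x,u_1,\ldots,u_N)\dx.
\end{equation}
Both hypotheses are used in an extension lemma and in uniform Poincar\'e inequalities.

Random double-porosity models have been studied mainly for linear equations, with uniformly bounded and separated inclusions (see \cite{BMP,CCV}). Bonhomme, Duerinckx and Gloria \cite{BDG} replaced these conditions by an extension property with loss of integrability, together with elliptic regularity in the inclusions. Braides, Dal Maso and Piatnitski \cite{BDP} treat fractional energies with a nonconvex potential, again for bounded and separated inclusions. The theory of random measures of Zhikov and Piatnitski \cite{ZP} needs no extensions, but concerns linear and convex problems. Nonconvex lattice energies with degenerate weights were homogenized in \cite{NSS} under moment conditions.

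Here we prove that (\ref{intro}) is the $\Gamma$-limit in \emph{every stationary ergodic medium} (Theorem \ref{main}). If $g$ is coercive there is no geometric hypothesis: a hard phase may have any number of infinite components, and holes and finite components may have any size and shape. The soft interactions need not be homogeneous. Each phase determines a subspace $V_j$ of conducting directions, and only the derivatives of $u_j$ along $V_j$ enter the limit. The convergence on a phase is compact if and only if that phase is connected and $V_j=\rr^d$.

We then ask whether minimum values converge when compactness is lost (Theorem \ref{minima}). They do if the phases are connected and each $V_j$ is $\{0\}$ or $\rr^d$, which covers all connected phases with cubic symmetry in law. In general they do not: we construct a planar medium with two connected phases whose minima almost surely have no limit. In contrast, \emph{every periodic planar medium} has a $\Gamma$-limit for the weak topology on convex domains, however many directions of disconnected fibres it contains. The same holds in any dimension if the infinite components extend in at least $d-1$ directions. The weak $\Gamma$-limit for periodic components of lower dimension, such as fibres in $\ZZ^3$, is not settled here.

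In the random case we use subadditivity as in \cite{DM}, blow-up \cite{FM}, De Giorgi's averaging applied to truncations as in \cite{BDV}, and stationary solenoidal fields as in \cite{ZP}. The extension lemma is replaced by cut-off functions which cost almost nothing in the non-conducting directions. In the periodic case the difficulty is arithmetic. Neighbouring fibres may carry unrelated functions, and the resulting patterns cannot be dilated from one value of $\e$ to another, since the soft bonds have a fixed range. We model the patterns by nilsequences, as Candela and Sisask \cite{CS} did to compare linear configurations in different cyclic groups. We then change scale by showing that their averages depend on the scale in an approximately semialgebraic way.

\section{Notation}
We fix positive integers $d,m,N,R$, an exponent $p>1$ with conjugate $p'$, and a bounded Lipschitz open set $\Omega\subset\rr^d$. The letter $c$ denotes positive constants, with subscripts showing further dependences. A set $U\subset\rr^d$ is \emph{regular} if it is bounded and $|\partial U|=0$. We write $U_\e=\ZZ^d\cap\frac1\e U$ and $Q_M=\{0,\ldots,M-1\}^d$. A discrete function $u$, extended by zero, is identified with $x\mapsto u_{\lfloor x/\e\rfloor}$.

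Let $(\tau_k)_{k\in\ZZ^d}$ be an ergodic measure-preserving action on a probability space $(\Xi,\PP)$. For a random variable $X$ we set $X_k=X\circ\tau_k$. A random object is \emph{stationary} if replacing $\omega$ by $\tau_k\omega$ translates it by $-k$. The $T$-periodic case is $\Xi=(\ZZ/T\ZZ)^d$.

A \emph{bond} is a pair $b=(k,k')$ with $0<|k-k'|\le R$, and $D_bu=u_{k'}-u_k$. Let $\cH$ and $\cS$ be stationary symmetric sets of bonds. The finite components of the graph $(\ZZ^d,\cH)$, single sites included, are called \emph{islands}, and their union is $C_0$. The infinite components are grouped in any way into disjoint nonempty stationary sets $C_1,\ldots,C_N$, the \emph{hard phases}.

The densities $f(b,z)$ for $b\in\cH$, $h(x,b,z)$ for $b\in\cS$, and $g(x,k,z)$ are stationary and nonnegative, with $x\in\overline\Omega$ and $z\in\rr^m$. We assume that
\begin{gather}
c^{-1}|z|^p-c\le f(b,z),\ h(x,b,z)\le c(1+|z|^p),\label{gr}\\
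|f(b,z)-f(b,z')|\le c|z-z'|(1+|z|+|z'|)^{p-1},\label{lip}
\end{gather}
and that $h$ and $g$ are continuous in $(x,z)$, with a modulus on bounded sets independent of $b,k,\omega$.

Let $\mathcal A$ be a stationary, possibly empty, set of sites at which $g\ge c^{-1}|z|^p-c$. Let $\varrho(k)$ be the distance from $k$ to $\mathcal A\cup C_1\cup\dots\cup C_N$ in the graph $(\ZZ^d,\cH\cup\cS)$. We assume that, for some constant $L$,
\begin{equation}\label{anc}
\varrho(k)<\infty,\qquad g(x,k,z)\le c\bigl(1+\one_{\{\varrho(k)\le L\}}|z|^p\bigr).
\end{equation}
We call $g$ \emph{coercive} if $\mathcal A=\ZZ^d$. In that case (\ref{anc}) is just a growth condition.

For $u:U_\e\to\rr^m$ and $j=0,\ldots,N$ we set
\begin{gather*}
F^j_\e(u,U)=\sum_{b\in\cH,\ b\subset C_j\cap U_\e}\e^df\Bigl(b,\frac{D_bu}{\e}\Bigr),\\
E_\e(u,U)=\sum_{b=(k,k')\in\cS,\ b\subset U_\e}\e^dh(\e k,b,D_bu)+\sum_{k\in U_\e}\e^dg(\e k,k,u_k).
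\end{gather*}
The total energy is $F_\e=\sum_{j=0}^NF^j_\e+E_\e$. The set $U$ is omitted when it is $\Omega$.

\begin{definition}\label{conv}
A sequence $u^\e$ is \emph{bounded on $C_j$} if $\sum_{k\in C_j\cap U_\e}\e^d|u^\e_k|^p$ is bounded. It \emph{converges on $C_j$} to $u_j\in L^p(U;\rr^m)$ if moreover $\one_{C_j}(u^\e-u_j)\to0$ in measure in $U$. We write $u^\e\to(u_1,\ldots,u_N)$ if this holds for all $j\ge1$. We write $u^\e\rightharpoonup(u_1,\ldots,u_N)$ if $\one_{C_j}(u^\e-u_j)\to0$ weakly in $L^p$ for all $j\ge1$.
\end{definition}

We use two ergodic theorems.

(E1) If $X\in L^1(\Xi)$, then almost surely $x\mapsto X_{\lfloor x/\e\rfloor}$ converges to $\EE X$ weakly in $L^1_{\rm loc}$, and in particular is locally equi-integrable. Consequently, let $X(\zeta)$ be bounded and continuous in a parameter $\zeta$ in a compact set, uniformly in $\omega$. Then almost surely $\sum_{k\in U_\e}\e^dX_k(\zeta(\e k))\to\int_U\EE X(\zeta(x))\dx$ for all regular $U$ and continuous $\zeta(\cdot)$.

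(E2) \cite{AK,DM} If $\mu$ is a stationary subadditive function of finite sets with $0\le\mu(A)\le c\#A$, then almost surely $\e^d\mu(U_\e)\to|U|\lim_MM^{-d}\EE\mu(Q_M)$ for all coordinate cubes $U$.

They are needed for countably many objects, independent of the sequences $u^\e$. We fix $\omega$ in a set of full probability on which all these convergences hold.

\section{Homogenization of random ``perforated'' lattices}\label{hard}
In this section $j\ge1$ is fixed. We write $C$ and $\cF_\e$ for $C_j$ and $F^j_\e$, and ``bond'' means a hard bond in $C$.

\begin{definition}[conducting directions]
For $\eta\in\rr^d$ consider the seminorm
$$
a(\eta)=\inf_{\psi\in L^\infty(\Xi)}\Bigl(\EE\sum_{e:\ (0,e)\text{ is a bond}}|\eta\cdot e+\psi_e-\psi_0|^p\Bigr)^{1/p},
$$
and let $V=V_j=\{a=0\}^\perp$. The space $W^{1,p}_V(U)$ consists of all $u\in L^p(U;\rr^m)$ with $\partial_vu\in L^p$ for $v\in V$. The matrix $\nabla_Vu$ maps $v\in V$ to $\partial_vu$ and vanishes on $V^\perp$.
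\end{definition}

A periodic connected phase has $V=\rr^d$. Indeed, the infimum is then attained, and $\eta\cdot k+\psi_k$ with $\psi$ periodic is constant on $C$ only if $\eta=0$.

Let $e''$ be the projection of $e$ on $V^\perp$. By definition we may fix a sequence of functions $\Psi\in L^\infty(\Xi;V^\perp)$ along which
\begin{equation}\label{Psi}
\EE\sum_{e:\ (0,e)\text{ is a bond}}|e''+\Psi_e-\Psi_0|^p\longrightarrow0.
\end{equation}

Directions in $V$ carry stationary flows. Consider the $L^p$ space of the pairs $(\omega,e)$ such that $(0,e)$ is a bond, modulo the closure of the fields $\psi_e-\psi_0$. For $v\in V$, the functional sending the class of $\eta\cdot e$ to $\eta\cdot v$ is well defined on a finite-dimensional subspace. The Hahn--Banach theorem gives $J^e\in L^{p'}(\Xi)$, vanishing unless $(0,e)$ is a bond, such that
$$
\sum_e\EE[J^e]\,e=v,\qquad \EE\sum_eJ^e(\psi_e-\psi_0)=0\quad\text{for all }\psi.
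$$
The second identity says that $\sum_e(J^e_{k-e}-J^e_k)=0$. Hence $\sum_{k,e}J^e_k(w_{k+e}-w_k)=0$ for all finitely supported $w$. Take $w_k=u_k\int_{\e(k+[0,1)^d)}\phi$ with $\phi\in C_c^\infty(U)$, and write $D^e_\e\phi=(\phi(\cdot+\e e)-\phi)/\e$. We obtain
\begin{equation}\label{flow}
\sum_e\int J^eu\,D^e_\e\phi\dx=-\sum_e\int J^e\,(D^e_\e u)\,\phi(\cdot+\e e)\dx.
\end{equation}

Next let $\pi(k)$ be the site of $C$ nearest to $k$, with ties broken lexicographically, and set $\bar u_k=u_{\pi(k)}$. If $C$ is connected, $U$ is regular and $\cF_\e(u^\e,U)$ is bounded, then
\begin{equation}\label{slow}
\bar u^\e(\cdot+\e e)-\bar u^\e\to0\quad\text{in measure in $U$, for every }e\in\ZZ^d.
\end{equation}
Indeed, consider the sites $k$, away from the boundary, such that $\pi(k)$ and $\pi(k+e)$ are joined within distance $n$ of $k$. The sum of $\e^d|\bar u^\e_{k+e}-\bar u^\e_k|^p$ over these sites is at most $c_n\e^p$. By (E1) their limiting proportion tends to $1$ as $n\to\infty$.

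\begin{lemma}[compactness]\label{comp}
Let $U\neq\emptyset$ be open and regular. The following are equivalent:

{\rm(i)} $C$ is connected and $V=\rr^d$;

{\rm(ii)} every sequence which is bounded on $C$ and has $\cF_\e(u^\e,U)$ bounded has a subsequence converging on $C$.
\end{lemma}

\begin{proof}
Assume (i). The argument is in the spirit of Allard's constancy lemma \cite{Al}. By the $L^p$ bound and a diagonal argument it suffices to treat the truncations of each component. So let $u^\e$ be scalar and uniformly bounded, and put $w^\e=\bar u^\e$. Fix a ball $B\Subset U$ and the flow $J$ of a coordinate vector $v$.

Let $A_MX=M^{-d}\sum_{l\in Q_M}X(\cdot+\e l)$. For $\phi\in C_c^\infty(B)$ apply (\ref{flow}) to $\phi(\cdot-\e l)$ and average over $l\in Q_M$. This gives
$$
\sum_e\int A_M(J^ew^\e)\,D^e_\e\phi\dx=\int\gamma^\e\phi\dx,
$$
where, by H\"older's inequality, $\limsup_\e\|\gamma^\e\|_{L^1(B)}$ is bounded independently of $M$. By (\ref{slow}) and the equi-integrability of $|J^e|^{p'}$, we have $A_M(J^ew^\e)-w^\e A_MJ^e\to0$ in $L^{p'}_{\rm loc}(U)$. By (E1) and the mean ergodic theorem, $A_MJ^e-\EE J^e\to0$ in $L^{p'}(U)$ as $\e\to0$ and then $M\to\infty$. Finally,
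$$
D^e_\e\phi=\int_0^1e\cdot\nabla\phi(\cdot+s\e e)\,ds,\qquad \int_0^1w^\e(\cdot-s\e e)\,ds-w^\e\to0\ \text{ in }L^{p'}(B),
$$
again by (\ref{slow}). Letting $M\to\infty$ slowly with $\e$, we get $\partial_vw^\e=\operatorname{div}r^\e-\gamma^\e$ in $B$, with $r^\e\to0$ in $L^{p'}$ and $\gamma^\e$ bounded in $L^1$.

For $q>1$ close to $1$ the embedding of $L^1(B)$ in $W^{-1,q}(B)$ is compact. Thus $w^\e$ and $\nabla w^\e$ are precompact in $W^{-1,q}(B)$. The inequality of Ne\v cas \cite{Ne},
$$
\|w\|_{L^q(B)}\le c\bigl(\|w\|_{W^{-1,q}(B)}+\|\nabla w\|_{W^{-1,q}(B)}\bigr),
$$
shows that $w^\e$ is precompact in $L^q(B)$. This proves (ii).

Conversely, suppose that $a(\eta)=0$ with $\eta\ne0$. The functions $u^\e_k=\sin(\lambda\e(\eta\cdot k+\psi_k))$ have limiting energy at most $c$ if $\psi$ is chosen according to $\lambda$. If $\lambda\to\infty$ slowly, then $\one_Cu^\e$ tends to $0$ weakly, while its $L^2$ norm has a positive limit. So (ii) fails.

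If $C$ is disconnected, there is $e$ such that $k$ and $k+e$ lie in different components of $C$ for a positive proportion of $k$. Give the components independent random signs. For each $\e$, some choice of signs separates at least half of these pairs in $U_\e$. The resulting functions have bounded energy and no subsequence converging on $C$.
\end{proof}

For $\xi\in\rr^{m\times d}$ and finite $A\subset\ZZ^d$ define
$$
\mu(\xi,A)=\min\Bigl\{\sum_{b=(k,k'),\ k\in A}f\bigl(b,\xi(k'-k)+D_bv\bigr):\ v_k=0\text{ if }\operatorname{dist}(k,\ZZ^d\setminus A)\le R\Bigr\}.
$$
Every site of $C\cap A$ is joined to the complement of $A$. Hence there is a minimizer bounded in terms of $\#A$ and $|\xi|$ only. The function $\mu(\xi,\cdot)$ is subadditive and at most $c(1+|\xi|^p)\#A$. By (\ref{lip}), $\mu/\#A$ is locally Lipschitz in $\xi$, uniformly in $A$ and $\omega$. Therefore
\begin{equation}\label{fhom}
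f_{\hom}(\xi)=\lim_{M\to\infty}M^{-d}\,\EE\mu(\xi,Q_M)
\end{equation}
is continuous, and $0\le f_{\hom}(\xi)\le c(1+|\xi|^p)$.

\begin{lemma}\label{rec}
Let $U$ be regular.

{\rm(i)} $\e^d\mu(\xi,U_\e)\to|U|f_{\hom}(\xi)$ for all $\xi$.

{\rm(ii)} For $u\in C^1(\rr^d;\rr^m)$ and $\delta>0$ there are $v^\e$ with $|v^\e_k-u(\e k)|\le c_{u,\delta}\,\e$ and
$$\limsup_\e\cF_\e(v^\e,U)\le\int_Uf_{\hom}(\nabla u)\dx+\delta.$$
\end{lemma}

\begin{proof}
Consider one of the $M^d$ grids of translates of $Q_M$. On each cube $k+Q_M$ of the grid meeting $U_\e$, add to $u(\e\,\cdot)$ a minimizer for $\mu(\nabla u(\e k),k+Q_M)$ multiplied by $\e$. The energy is at most $\sum\e^d\mu(\nabla u(\e k),k+Q_M)+o(1)$. By (E1) the mean of this quantity over all grids tends to $\int_UM^{-d}\EE\mu(\nabla u,Q_M)\dx$. Taking $M$ large and the best grid for each $\e$ gives (ii).

The same averaging and subadditivity give the upper bound in (i). For a cube $U'\supset U$ we have $\mu(\xi,U_\e)\ge\mu(\xi,U'_\e)-\mu(\xi,(U'\setminus U)_\e)$. The lower bound follows from (E2) and the upper bound for $U'\setminus U$.
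\end{proof}

The next estimate is uniform in the shape of the box, which may be arbitrarily thin in the non-conducting directions.

\begin{lemma}\label{box}
Let $B$ be the product of an open cube of side $\rho$ in $V$ and an open cube of side $\rho'$ in $V^\perp$; if $V=\{0\}$, then $\rho>0$ is arbitrary. Let $\ell$ be affine with gradient $\xi$, let $\delta=1/I$ with $I\ge2$ an integer, and let $\kappa=4^{-I}\delta$. For any sequence $u^\e$,
$$
|B|f_{\hom}(\xi)\le(1+c\delta)\liminf_\e\cF_\e(u^\e,B)+c(1+|\xi|^p)(\delta|B|+\beta),
$$
where $\beta=\limsup_\e\e^d\#\{k\in C\cap B_\e:|u^\e_k-\ell(\e k)|>\kappa\rho\}$ and $c$ is independent of $B,\rho,\ell,\delta$.
\end{lemma}

\begin{proof}
Denote by $sB$ the concentric dilate of $B$. Choose $\Theta\ge0$, vanishing on $(1-\delta)B$ and at least $\delta\rho$ outside $(1-\delta/2)B$, with Lipschitz constant $c$ along $V$ and $c\rho/\rho'$ along $V^\perp$. Choose $\Psi$ such that the expectation in (\ref{Psi}) is at most $(\rho'/\rho)^p$. Set
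$$
\theta_k=\Theta(\e k+\e\Psi_k),\qquad y_k=\bigl(u^\e_k-\ell(\e k),\theta_k\bigr)\in\rr^{m+1}.
$$
By (E1) and (\ref{gr}),
\begin{equation}\label{Dy}
\sum_{b\subset B_\e}\e^d|D_by/\e|^p\le c\,\cF_\e(u^\e,B)+c(1+|\xi|^p)|B|+o(1).
\end{equation}

Let $t_i=4^{-i}\delta\rho$ for $i=1,\ldots,I$, and let $\cT_t$ be the truncation of Lemma \ref{trunc}. Let $\e v^i$ consist of the first $m$ components of $\cT_{t_i}y$. Near $\partial B$ we have $|y|\ge2t_i$, so $v^i$ is admissible for $\mu(\xi,B_\e)$ when $\e$ is small.

If $|y|\le t_i$ at both ends of $b=(k,k')$, then $\xi(k'-k)+D_bv^i=D_bu^\e/\e$. Any other bond in $B_\e$ costs at most $c(1+|\xi|^p+|D_b\cT_{t_i}y/\e|^p)$. It has an end at which $\theta>0$ or $|u^\e-\ell|>\kappa\rho$, so there are at most $c\e^{-d}(\delta|B|+\beta+o(1))$ such bonds. Bonds leaving $B_\e$ are negligible. Averaging over $i$ and using Lemma \ref{trunc}, we get
$$
\e^d\mu(\xi,B_\e)\le\cF_\e(u^\e,B)+\frac cI\sum_{b\subset B_\e}\e^d|D_by/\e|^p+c(1+|\xi|^p)(\delta|B|+\beta)+o(1).
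$$
We conclude by (\ref{Dy}) and Lemma \ref{rec}(i).
\end{proof}

\begin{theorem}[homogenization of a hard phase]\label{hom}
The value $f_{\hom}(\xi)$ depends only on the restriction of $\xi$ to $V$. Let $U$ be open and regular. If $u^\e$ converges to $u$ on $C$ and $\cF_\e(u^\e,U)$ is bounded, then $u\in W^{1,p}_V(U)$ and
$$
\liminf_\e\cF_\e(u^\e,U)\ge\int_Uf_{\hom}(\nabla_Vu)\dx.
$$
If $V=\{0\}$, then $\liminf_\e\cF_\e(u^\e,U)\ge|U|f_{\hom}(0)$ for every sequence bounded on $C$.
\end{theorem}

\begin{proof}
Let $\xi'-\xi$ vanish on $V$. Add $(\xi'-\xi)(\e k+\e\Psi_k)$ to the functions given by Lemma \ref{rec}(ii) for $\xi x$. The new functions tend uniformly to $\xi'x$, and by (\ref{Psi}) and (\ref{lip}) the increase in energy can be made arbitrarily small. Lemma \ref{box} gives $f_{\hom}(\xi')\le f_{\hom}(\xi)$, and equality follows by symmetry.

Apply (\ref{flow}) to $u^\e$, for $v$ in a basis of $V$. Since $|J^e|^{p'}$ is equi-integrable, $J^e(u^\e-u)\to0$ in $L^1$, and the left-hand side tends to $\int u\,\partial_v\phi\dx$. By H\"older's inequality and (E1), the right-hand side is bounded in the limit by $c\|\phi\|_{L^{p'}}$. Hence $\partial_vu\in L^p$.

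Fix $U'\Subset U$. For $x\in U'$ let $B_x$ be the box of Lemma \ref{box} centred at $x$, and set
$$
\ell_x(y)=u(x)+\nabla_Vu(x)(y-x),\qquad r(x)=\frac1{\rho|B_x|}\int_{B_x}|u-\ell_x|\,dy.
$$
By the $L^1$-continuity of translations, applied first to $u$ and then to $\nabla_Vu$, we have $\int_{U'}r\to0$ as $\rho'\to0$ and then $\rho\to0$. So $r\to0$ almost everywhere along a sequence $(\rho,\rho')\to0$. For $B_x$ and $\ell_x$, Chebyshev's inequality gives $\beta\le2r(x)|B_x|/\kappa$. Since $\delta$ is arbitrary, Lemma \ref{box} yields
$$
\liminf_{(\rho,\rho')}\,\liminf_\e\,|B_x|^{-1}\cF_\e(u^\e,B_x)\ge f_{\hom}(\nabla_Vu(x))\quad\text{for a.e. }x\in U'.
$$
Now $\cF_\e(u^\e,U)\ge\int_{U'}|B_x|^{-1}\cF_\e(u^\e,B_x)\dx$. We apply Fatou's lemma twice and let $U'$ exhaust $U$.

If $V=\{0\}$, use Lemma \ref{box} with $\ell=0$ on disjoint cubes in $U$. Letting $\rho\to\infty$ makes $\beta$ vanish, which proves the last statement.
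\end{proof}

\section{The interaction term}
In a random medium the energy need not control the $L^p$ norm on $C_0$. It does allow us to truncate.

\begin{lemma}\label{bdd}
Let $u^\e$ be bounded on $C_1,\ldots,C_N$, with $F_\e(u^\e)$ bounded. For every $\delta>0$ there are $t\ge1/\delta$ and a subsequence along which $F_\e(\cT_tu^\e)\le F_\e(u^\e)+\delta$. The same holds on any regular set if the variable $x$ in $h$ and $g$ is frozen.
\end{lemma}

\begin{proof}
Let $Z_n$ be the set of sites with $\varrho(k)\le n$ at distance more than $nR$ from $\ZZ^d\setminus\Omega_\e$. Summing along paths of length at most $n$ gives $\sum_{Z_n}\e^d|u^\e_k|^p\le c_n$. Therefore
$$
\beta(t):=\limsup_\e\e^d\#\{k:|u^\e_k|>t\}\le c_nt^{-p}+|\Omega|\,\PP(\varrho(0)>n),
$$
and $\beta(t)\to0$ as $t\to\infty$ by (\ref{anc}).

Let $t_i=4^it_0$ and $v=\cT_{t_i}u^\e$. Terms involving only sites where $|u^\e|\le t_i$ are the same for $v$ and $u^\e$. The other hard, soft and site terms are at most $c\e^d$ times
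$$
1+|D_bv/\e|^p,\qquad 1+|D_bv|^p,\qquad 1+\one_{Z_L}(k)|v_k|^p,
$$
respectively, apart from site terms near the boundary whose total is $o(1)$. Lemma \ref{trunc}, with $y'=0$ for the site terms, gives
$$
\frac1I\sum_{i=1}^IF_\e(\cT_{t_i}u^\e)\le F_\e(u^\e)+c\beta(t_0)+\frac cI+o(1).
$$
It remains to take $t_0$ and $I$ large, and a subsequence along which the best index is constant.
\end{proof}

For a finite set of sites $A$ let
$$
E(x,v,A)=\sum_{b\in\cS,\ b\subset A}h(x,b,D_bv)+\sum_{k\in A}g(x,k,v_k).
$$
For $z=(z_1,\ldots,z_N)$ and $K\in\mathbb N\cup\{\infty\}$ define $\varphi^K_M(x,z)=M^{-d}\inf E(x,v,Q_M)$. The infimum is taken over all $v$ with $v=z_j$ on $C_j$ for $j\ge1$, $D_bv=0$ on the hard bonds in $Q_M$, and $|v|\le K$ on $C_0$. For $K=\infty$ this is the cell problem of \cite{BCP}.

\begin{proposition}\label{phi}
As $M\to\infty$, $\varphi^K_M(x,z)$ converges almost surely to a deterministic limit $\varphi^K(x,z)\le c(1+|z|^p)$. For finite $K$ this limit is continuous, and $\EE\Delta^K_M\to0$, where
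$$
\Delta^K_M=\sup\{|\varphi^K_M(x,z)-\varphi^K(x,z)|:x\in\overline\Omega,\ |z_j|\le K\}.
$$
As $K\to\infty$, $\varphi^K$ decreases to $\varphi:=\varphi^\infty$. In particular $\varphi$ is upper semicontinuous.
\end{proposition}

\begin{proof}
The infimum is superadditive in the set of sites and at most $c(1+|z|^p)\#A$, so (E2) applies to the difference of these two quantities. For finite $K$ the functions $\varphi^K_M$ are equicontinuous on bounded sets, uniformly in $\omega$. This gives the second assertion.

Apply Lemma \ref{bdd} on $[0,1)^d$, with $\e=1/M$, to almost minimizers for $\varphi^\infty_M(x,z)$. If $t\ge|z|$, truncation preserves the constraints and the hard energy. Hence $\varphi^K(x,z)\le\varphi(x,z)+\delta$ for $K\ge2t$.
\end{proof}

\section{Statement of the convergence results}
For an island $A$ let $m(A)$ be the minimum of $\sum_{b\in\cH,\,b\subset A}f(b,D_bz)$ over all $z:A\to\rr^m$. If $A(0)$ is the component of the origin, set
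$$
m_0=\EE\Bigl[\one_{\{0\in C_0\}}\frac{m(A(0))}{\#A(0)}\Bigr].
$$

\begin{theorem}[double-porosity homogenization in ergodic media]\label{main}
Almost surely, $F_\e$ $\Gamma$-converges with respect to the convergence $u^\e\to(u_1,\ldots,u_N)$ to
$$
F_{\hom}(u)=\sum_{j=1}^N\int_\Omega f^j_{\hom}(\nabla_{V_j}u_j)\dx+m_0|\Omega|+\int_\Omega\varphi(x,u_1,\ldots,u_N)\dx
$$
if $u_j\in W^{1,p}_{V_j}(\Omega)$ for all $j$, and to $+\infty$ otherwise. Here $f^j_{\hom}$ is given by {\rm(\ref{fhom})} and $\varphi$ by Proposition {\rm\ref{phi}}. Sequences with bounded energy which are bounded on the hard phases are all precompact if and only if every $C_j$, $j\ge1$, is connected and has $V_j=\rr^d$.
\end{theorem}

\begin{theorem}[convergence of minima]\label{minima}
Let $g$ be coercive.

{\rm(a)} If every hard phase is connected and every $V_j$ is $\{0\}$ or $\rr^d$, then $\min F_\e\to\inf F_{\hom}$ almost surely.

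{\rm(b)} There is a stationary ergodic medium with $d=N=p=2$, $m=1$, $\Omega=(0,1)^2$ and both hard phases connected, such that almost surely $\liminf_\e\min F_\e<\limsup_\e\min F_\e$.

{\rm(c)} Let the medium be $T$-periodic and $\Omega$ convex. Suppose that the stabilizer in $T\ZZ^d$ of each infinite component has rank at least $d-1$; this always holds if $d\le2$. Then the whole family $F_\e$ $\Gamma$-converges with respect to the convergence $u^\e\rightharpoonup(u_1,\ldots,u_N)$, and $\min F_\e$ converges.
\end{theorem}

The last assertion of Theorem \ref{main} follows from Lemma \ref{comp}, whose counterexamples are uniformly bounded. The $\Gamma$-convergence and part (a) are proved in the next two sections, and parts (b) and (c) in Section \ref{deg}. No integral formula is claimed for the limit in (c).

\begin{remark}[the periodic connected case]
In the setting of \cite{BCP} we have $V_j=\rr^d$, and we recover (\ref{intro}). Condition (\ref{anc}) then holds as soon as every site is linked to a hard phase by bonds of either kind, as is assumed in Section 8 of that paper. Some condition of this type is needed even for periodic media. Let $m=1$ and $f=z^2$, and let a two-site island without soft bonds carry the potentials $\sin^2(z^2)$ and $\cos^2(z^2)$. It contributes $1$ to the cell problem, while large and nearly equal values make its actual energy arbitrarily small.
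\end{remark}

\begin{example}[symmetric media]
Taking conditional expectations shows that $V_j$ depends only on the law of the hard bonds in $C_j$. If this law is invariant under the symmetries of the cube, so is $V_j$, which must be $\{0\}$ or $\rr^d$. Thus Theorem \ref{minima}(a) applies to all connected phases with this symmetry. Examples are Bernoulli percolation at any supercritical parameter, independent colourings of the sites in which several colours percolate, and the uniform spanning tree of $\ZZ^2$.
\end{example}

\section{Lower bound}\label{low}
Let $u^\e\to u$, and suppose that $F_\e(u^\e)$ has a finite limit. By Theorem \ref{hom}, $u_j\in W^{1,p}_{V_j}(\Omega)$. The sequence $\cT_tu^\e$ of Lemma \ref{bdd} converges to $(\cT_tu_j)_j$, and the nonnegative integrand of $F_{\hom}$ is unchanged where all $|u_j|<t$. Since $t\ge1/\delta$ and $\delta$ is arbitrary, we may suppose that $|u^\e|\le K$.

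The hard phases are estimated by Theorem \ref{hom}. For the islands we keep those of diameter at most $n$ contained in $\Omega_\e$, each of which costs at least $\e^dm(A)$. Using (E1) and letting $n\to\infty$, we get
\begin{equation}\label{isl}
\liminf_\e F^0_\e(u^\e)\ge m_0|\Omega|.
\end{equation}

For the soft part, let $z^\e_j:\Omega\to\rr^m$ be measurable and bounded by $K$. Suppose that for all $e\in\ZZ^d$ and $j\ge1$
\begin{equation}\label{near}
\one_{C_j}(\cdot+\e e)\bigl(u^\e(\cdot+\e e)-z^\e_j\bigr)\to0\quad\text{in measure.}
\end{equation}
We claim that
\begin{equation}\label{soft}
E_\e(u^\e)\ge\int_\Omega\varphi(x,z^\e(x))\dx-o(1).
\end{equation}
Fix $M$ and let $Q^x=\lfloor x/\e\rfloor+Q_M$. Each bond or site lies in at most $M^d$ translates of $Q_M$, so
$$
E_\e(u^\e)\ge\int_{\{x\in\Omega:\,Q^x\subset\Omega_\e\}}M^{-d}E(x,u^\e,Q^x)\dx-o(1).
$$
On $Q^x$ replace $u^\e$ by $z^\e_j(x)$ on $C_j$, and by one of its values on each hard component of $C_0\cap Q^x$. This gives a test function for the translated problem $\varphi^K_M(x,z^\e(x))$. By (\ref{near}) and the bound $\sum_{b\in\cH,\,b\subset\Omega_\e}\e^d|D_bu^\e|^p\le c\e^p$, the change is uniformly $o(1)$ outside a set of points $x$ of measure $o(1)$. By the continuity of $h$ and $g$ and by (E1),
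$$
E_\e(u^\e)\ge\int_\Omega\varphi^K(x,z^\e)\dx-|\Omega|\,\EE\Delta^K_M-o(1).
$$
Proposition \ref{phi} gives (\ref{soft}). The choice $z^\e=u$ satisfies (\ref{near}), and the lower bound follows.

The same estimates prove the lower bound in Theorem \ref{minima}(a). Take minimizers along any sequence $\e\to0$ and truncate them by Lemma \ref{bdd}. If $V_j=\rr^d$, extract a limit $u_j$ by Lemma \ref{comp} and put $z^\e_j=u_j$. If $V_j=\{0\}$, let $z^\e_j$ be the function $\bar u^\e$ relative to $C_j$, which satisfies (\ref{near}) by (\ref{slow}). Theorem \ref{hom}, (\ref{isl}) and (\ref{soft}) give, along a subsequence,
$$
\min F_\e+\delta\ge F_{\hom}(z^\e)-o(1)\ge\inf F_{\hom}-o(1).
$$

\section{Upper bound}\label{up}
Since $\Omega$ is Lipschitz, the usual localization, translation and mollification show that $C^\infty(\overline\Omega)$ is dense in $W^{1,p}_{V_j}(\Omega)$. The integrands of $F_{\hom}$ are upper semicontinuous with growth $p$, so $F_{\hom}$ is strongly upper semicontinuous on the product of these spaces. By a diagonal argument it suffices to consider smooth $u$.

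Fix $K\ge\max_j\sup|u_j|$, $n\ge R$ and $M$. Choose a grid of translates of $Q_M$ that minimizes the sum of $(\Delta^K_M)_k$ over its cubes $k+Q_M\subset\Omega_\e$. By (E1), this sum multiplied by $(\e M)^d$ is at most $|\Omega|\,\EE\Delta^K_M+o(1)$. On each of these cubes take a minimizer of the translated problem $\varphi^K_M(\e k,u(\e k))$.

Define $v^\e$ as $u_j(\e\,\cdot)$ on $C_j$, as this minimizer on the islands contained in the cube, and as $0$ on all other islands. Then $v^\e$ is constant on each island. It is uniformly close to the minimizers except on the islands not contained in a cube. Such an island has diameter larger than $n$, or lies within distance $n$ of the faces of the grid, or lies close to the boundary of $\frac1\e\Omega$. With $p_n=\PP(n<\operatorname{diam}A(0)<\infty)$ we therefore have
$$
\limsup_\e E_\e(v^\e)\le\int_\Omega\varphi^K(x,u)\dx+|\Omega|\,\EE\Delta^K_M+c_K\Bigl(p_n+\frac nM\Bigr).
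$$
The last term also accounts for the soft bonds between different cubes.

We now correct $v^\e$. On $C_j$ we replace it by the function of Lemma \ref{rec}(ii). On each island $A$ of diameter at most $n$ we add $\e z$, where $z$ is a minimizer for $m(A)$ vanishing at one site, so that $|z|\le c_n$. These changes are uniformly $O(\e)$ and alter $E_\e$ by $o(1)$. The hard energy of the larger islands is at most $cp_n+o(1)$. The resulting sequence $u^\e\to u$ satisfies
$$
\limsup_\e F_\e(u^\e)\le F_{\hom}(u)+N\delta+\int_\Omega(\varphi^K-\varphi)(x,u)\dx+|\Omega|\,\EE\Delta^K_M+c_K\Bigl(p_n+\frac nM\Bigr).
$$
We let $M$, $n$ and $K$ tend to infinity in this order, and $\delta\to0$. This completes the proofs of Theorems \ref{main} and \ref{minima}(a).

\section{The degenerate case}\label{deg}
\subsection{Connected phases without a limit}
We prove Theorem \ref{minima}(b). The two phases are ladders with very few rungs. At some scales they act as connected periodic media. At other scales they split into horizontal bands, and the bands of one phase slide past those of the other.

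\emph{The energy.} Take $f=z^2$, $g=(|z|-1)^2$ and $h=(|z|-\beta(x_1))^2$. Here $\beta$ is continuous with values in $[0,2]$, equal to $0$ for $x_1\le\frac12-\delta$ and to $2$ for $x_1\ge\frac12+\delta$. The number $\delta<\frac14$ is a small absolute constant.

\emph{The medium.} We choose inductively powers of two
$$
1=l_0=D_0<l_1<L_1<D_1<n_1<l_2<\cdots,
$$
each term with index $i\ge1$ being at least $8^i$ times the preceding term. A further condition on $n_i$ is given below. The \emph{ramps} of level $i$ are the intervals $[0,2^il_i]+L_i\ZZ$. Define a $2L_i$-periodic function $\psi_i$ with $\psi_i(0)=0$ as follows. The increment $\psi_i(a+1)-\psi_i(a)$ vanishes unless $a$ lies in a ramp and $a\equiv2^{i-1}$ modulo $2^i$. In that case it is $1$ on even ramps and $-1$ on odd ramps. Thus $0\le\psi_i\le l_i$, and between ramps $\psi_i$ is alternately $l_i$ and $0$.

Let $\Xi$ be the square of the group of $2$-adic integers with Haar measure, and $\tau_k\omega=\omega+k$. This action is ergodic. The ramps and the functions $\psi_i$ extend to $2$-adic arguments by periodicity. Almost every $a$ lies in only finitely many ramps, so $\psi=\sum_i\psi_i$ converges $2$-adically. Its increments lie in $\{0,\pm1\}$, because different levels move at different points.

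A site $k$ is in $C_1$ if $\omega+k=(2a,y)$, and in $C_2$ if $\omega+k=(2a+1,y)$. Soft bonds join the two sites with the same $(a,y)$. The \emph{height} of a site is $s=y$ in $C_1$ and $s=y-\psi(a)$ in $C_2$. In each phase, using the coordinates $(a,s)$, hard bonds join
\begin{itemize}
\item $(a,s)$ to $(a+1,s)$, always;
\item $(a,s-1)$ to $(a,s)$ if $D_i$ divides $a$, where $i$ is the largest index such that $l_i$ divides $s$.
\end{itemize}
Almost surely no height is zero, so both phases are connected.

\emph{Scales of large energy.} Let $\mathcal M_i$ be the periodic medium defined in the same way using only the indices up to $i$. Its phases are connected, and its rows of constant height have bounded vertical oscillation. Jensen's inequality along the rows gives $f^j_{\hom}(\xi)\ge c^{-1}\xi_1^2$ with an absolute constant. There are no islands, and $\varphi\ge(|z_1-z_2|-\beta)^2$. With $w=|u_1-u_2|$, the limit for $\mathcal M_i$ therefore satisfies
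$$
F_{\hom}(u)\ge c^{-1}\int_\Omega\bigl(|\partial_1w|^2+(w-\beta)^2\bigr)\dx\ge2\kappa,
$$
with $\kappa>0$ independent of $i$ and $\delta$. By Theorem \ref{minima}(a) we can choose $n_i$ so that $\min F_{1/n_i}\ge\kappa$ for each of the finitely many translates of $\mathcal M_i$.

Let $\alpha$ be the coordinate $a$ of the origin, and let $X_i\in\{1,\ldots,L_i\}$ be such that $L_i$ divides $\alpha+X_i$. By the Borel--Cantelli lemma, almost surely for all large $i$:
\begin{itemize}
\item the square $[0,n_i]^2$ meets no ramp of level greater than $i$, and contains no site with height divisible by $l_{i+1}$;
\item $X_i\ge L_i/i^2$, and $\alpha+\{0,\ldots,2L_i\}$ contains no multiple of $D_i$.
\end{itemize}
By the first property, $\sum_{r>i}\psi_r$ is a constant multiple of $l_{i+1}$ in this square, and the medium there is a translate of $\mathcal M_i$. Hence $\limsup_\e\min F_\e\ge\kappa$.

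\emph{Scales of small energy.} Take $\e=1/(4X_i)$. Let $\chi(s)$ be $2l_i$-periodic, equal to $1$ on $[0,l_i)$ and to $-1$ on $[l_i,2l_i)$. Put $u=\chi(s)$ on $C_1$ and $u=\pm\chi(s)$ on $C_2$. The potential vanishes. So does the hard energy, since a vertical bond across a jump of $\chi$ requires $D_i$ to divide $a$.

The ramps of level $i$ occupy a proportion $O(i^24^{-i})$ of $\Omega_\e$. Outside them $\psi_i$ takes one of the values $0,l_i$ in the left half of the square, and the other in the right half. Modulo $2l_i$, the heights of the ends of a soft bond differ by $\psi_i(a)+O(l_{i-1})$. For a suitable sign we thus have $|D_bu|=0$ on the left and $|D_bu|=2$ on the right, except for a proportion $o(1)$ of the soft bonds. Hence $\liminf_\e\min F_\e\le c\delta$ with $c$ absolute, and it suffices to take $c\delta<\kappa$.\qed

\subsection{Periodic phases with infinitely many components}
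We prove Theorem \ref{minima}(c). Two sites of a component which are congruent modulo $T$ differ by an element of its stabilizer. So each component is a finite union of orbits of its stabilizer, and there are finitely many components modulo $T\ZZ^d$. In particular islands have bounded diameter, and infinite components have stabilizers of rank at least one. This proves the assertion about $d\le2$.

There are finitely many components of rank $d$. After replacing $T$ by a multiple, each is a periodic connected phase. We call the other infinite components \emph{sheets}. Enlarging $T$ again, the stabilizer of each sheet is $T\ZZ^d\cap\ker\ell_j$ for one of finitely many pairwise non-proportional surjective linear forms $\ell_1,\ldots,\ell_q:\ZZ^d\to\ZZ$.

Let $u^i\rightharpoonup u$ along $\e_i\to0$, with $F_{\e_i}(u^i)\to\lambda<\infty$, and let $\delta>0$. We shall construct $v^\e$, for \emph{all} small $\e$, such that $\limsup_\e F_\e(v^\e)\le\lambda+c\delta$ and $v^\e\rightharpoonup v$ with $\|v-u\|_{L^1}\le c\delta$. Sets of bounded energy are bounded in $L^p$, where the weak topology is metrizable. It will follow that the upper and lower $\Gamma$-limits agree, and hence that minima converge. By Lemma \ref{bdd} we may assume that $|u^i|\le K$, since $\cT_t$ changes $u^i$ by $O(t^{1-p})$ in $L^1$.

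\smallskip
\emph{Step 1: a single sheet.} Write a sheet as a disjoint union $S=\bigcup_{r=0}^{n-1}(s_r+B\ZZ^{d-1})$, with $B$ linear and injective. The map $s_r+By\mapsto ny+re_1$ identifies it with a periodic connected phase in $\ZZ^{d-1}$. If $f_{\hom}$ is the homogenized density of that phase, set $f_S(\xi)=n^{d-2}f_{\hom}(\xi B/n)$, and use the same function for the $T\ZZ^d$-translates of $S$. For a component of rank $d$ let $f_S$ be its homogenized density divided by its volume fraction. Let $F^S_\e$ be the hard energy of $S\cap\Omega_\e$, and put
$$
I_\e(w,S)=\sum_{k\in S\cap\Omega_\e}\e^df_S(\nabla w(\e k)).
$$
Fix a sequence $w_1=0,w_2,\ldots$ which is $C^1_{\rm loc}$-dense among the $C^1$ functions on $\rr^d$ bounded by $K$.

Consider a sequence $\e\to0$ and translates $S_\e$ of a sheet, such that $\e S_\e$ approaches a hyperplane $H$ meeting $\Omega$. By convexity, $\overline\Omega\cap H$ is the closure of the convex set $\Omega\cap H$. We apply Section \ref{hard} in dimension $d-1$ to outer and inner approximations of this set, and obtain two facts.

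(A) For each $w_r$ there are $v^\e$ with $\sup|v^\e-w_r(\e\,\cdot)|\to0$ and $F^{S_\e}_\e(v^\e)\le I_\e(w_r,S_\e)+o(\e)$. This is Lemma \ref{rec}(ii).

(B) Let $|u^\e|\le K$, $F^{S_\e}_\e(u^\e)=O(\e)$ and $\gamma>0$. Then for some $r$, along a subsequence,
\begin{equation}\label{label}
I_\e(w_r,S_\e)\le F^{S_\e}_\e(u^\e)+\gamma\e,\qquad\sum_{k\in S_\e\cap\Omega_\e}\e^d|u^\e_k-w_r(\e k)|\le\gamma\e.
\end{equation}
Indeed, Lemma \ref{comp} and Theorem \ref{hom} give a limit in $W^{1,p}(\Omega\cap H)$ bounded by $K$, together with the liminf inequality. This limit is approximated strongly by restrictions of the $w_r$.

\smallskip
\emph{Step 2: finitely many labels.} Fix $\gamma>0$ and a compact set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|\le\gamma$ and $|\partial\Omega'|=0$. There is $r_0$ such that, for all large $i$, every sheet which meets $\Omega'_{\e_i}$ and has $F^S_{\e_i}(u^i)\le\e_i/\gamma$ satisfies (\ref{label}) with some $r\le r_0$. Otherwise a sequence of exceptions, with $r_0\to\infty$, would contradict (B). We give such a sheet the \emph{label} $\sigma^i_S=w_r$.

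The remaining sheets contain at most $c\gamma\e_i^{-d}$ sites of $\Omega_{\e_i}$, and get the label $0$. On each component of rank $d$ we extract a limit by Lemma \ref{comp}, and take as label a fixed $w_r$ close to it in $W^{1,p}$. Since $O(1/\e)$ sheets meet $\Omega_\e$, for $\e=\e_i$ small we have
\begin{equation}\label{labels}
\sum_SI_\e(\sigma^i_S,S)\le\sum_{j\ge1}F^j_\e(u^i)+c\gamma,\qquad\sum_S\sum_{k\in S\cap\Omega_\e}\e^d|u^i_k-\sigma^i_S(\e k)|\le c_K\gamma.
\end{equation}
From now on a \emph{labelling} $\sigma$ gives each sheet a label in $\{w_1,\ldots,w_{r_0}\}$ and keeps the fixed labels of the other infinite components.

Let $M$ be a multiple of $T$, and let $\sigma\langle k\rangle$ list the labels at the sites of $Mk+Q_M$. Define $M^d\Phi(x,\sigma\langle k\rangle)$ as the sum of two terms. The first is the sum of $f_S(\nabla\sigma_S(x))$ over the sites of this cube lying in infinite components $S$. The second is the minimum of $E(x,v,Mk+Q_M)$ over all $v$ with $|v|\le K$, $v=\sigma_S(x)$ on each $S$, and $D_bv=0$ on hard bonds. By periodicity $\Phi$ depends on $k$ only through $\sigma\langle k\rangle$, and it is continuous in $x$. Set
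$$
\mathcal E_\e(\sigma)=m_0|\Omega|+\sum_{k:\ \e Mk\in\Omega}(\e M)^d\,\Phi(\e Mk,\sigma\langle k\rangle).
$$

We choose first $M$ large in terms of $K$ and $\delta$, and then $\gamma$ small. By (\ref{labels}), outside a proportion $c_{K,M}\sqrt\gamma+o(1)$ of the cubes, $u^i$ is within $\sqrt\gamma+o(1)$ of a test function for this minimum. Together with (\ref{isl}) this gives
\begin{equation}\label{redlow}
\limsup_i\mathcal E_{\e_i}(\sigma^i)\le\lambda+c\delta.
\end{equation}

Conversely, let $\sigma^\e$ be arbitrary labellings. By contradiction as above, (A) holds uniformly for the finitely many labels and the sheets meeting a given compact subset of $\Omega$. On the other sheets we use the label itself, at a cost below $\delta$ if that subset is large. On components of rank $d$ we use Lemma \ref{rec}(ii). On islands we use the cell minimizers and their corrections as in Section \ref{up}, with an error $c_K/M\le\delta$. We obtain functions $v^\e$, uniformly within $o(1)$ of the labels on the infinite components, such that
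\begin{equation}\label{redup}
F_\e(v^\e)\le\mathcal E_\e(\sigma^\e)+c\delta+o(1).
\end{equation}

\smallskip
\emph{Step 3: change of scale.} The sheets parallel to $\ker\ell_j$ form finitely many classes modulo $M\ZZ^d$. In each class the sheets $S+Mk$ are indexed bijectively by $\ell_j(k)\in\ZZ$. A labelling is thus a $q$-tuple of sequences $\sigma_j$ with values in finite sets, and $\sigma\langle k\rangle$ is determined by windows of fixed length around the positions $\ell_j(k)$.

The indices $k$ with $\e Mk\in\Omega$ lie in a cube of side $n=\lceil c/(\e M)\rceil$. Pass to a subsequence along which the empirical measures of the pairs $(\e_iMk,\sigma^i\langle k\rangle)$ converge. Proposition \ref{transfer}, applied after shifting the sequences, gives labellings $\sigma^\e$ for all $\e$ with the same limit measure. The first marginal of this measure does not charge $\partial\Omega$. Hence $\lim_\e\mathcal E_\e(\sigma^\e)=\lim_i\mathcal E_{\e_i}(\sigma^i)$, and (\ref{redlow}) and (\ref{redup}) give the energy bound.

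The limit measure also determines the weak limit, on each $C_j$, of the function equal to $\sigma_S(\e k)$ for $k\in S$. By (\ref{labels}), $v^\e\rightharpoonup v$ with $\|v-u\|_{L^1}\le c\delta$, as required.\qed

\section{Appendix}
\subsection{Truncations}
Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On any Euclidean space set $\cT_ty=\chi(|y|/t)y$. These maps are uniformly Lipschitz, and $|\cT_t|\le2t$.

\begin{lemma}\label{trunc}
If $t_i=4^it_0$ for $i\in\ZZ$, then for all $y,y'$
$$
\sum_{i:\ t_i<\max(|y|,|y'|)}|\cT_{t_i}y-\cT_{t_i}y'|^p\le c|y-y'|^p.
$$
\end{lemma}

\begin{proof}
Let $|y|\le|y'|$. The terms with $|y|\ge2t_i$ vanish. At most one index has $t_i/2<|y|<2t_i$, and for it we use the Lipschitz bound. The other indices satisfy $|y|\le t_i/2$ and $t_i<|y'|$, so that $t_i\le2|y-y'|$. Their terms are at most $(4t_i)^p$, and we sum the geometric series.
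\end{proof}

\subsection{Change of scale for patterns}
Let $\ell_1,\ldots,\ell_q:\ZZ^d\to\ZZ$ be pairwise non-proportional surjective linear forms, $A$ a finite set, $r\ge1$ and $[n]=\{1,\ldots,n\}$. For $\sigma_j:\ZZ\to A$ write $\sigma_j[s,r]=(\sigma_j(s),\ldots,\sigma_j(s+r-1))$. Let $\nu_n(\sigma)$ be the law of
$$
\bigl(k/n,\ \sigma_1[\ell_1(k),r],\ldots,\sigma_q[\ell_q(k),r]\bigr),\qquad k\text{ uniform in }[n]^d.
$$

\begin{proposition}\label{transfer}
If $\nu_{n_i}(\sigma^i)\to\nu$ weakly along some sequence $n_i\to\infty$, then there are $\tilde\sigma^n$ such that $\nu_n(\tilde\sigma^n)\to\nu$ as $n\to\infty$ through all integers.
\end{proposition}

A \emph{nilmanifold} is a quotient $G/\Lambda$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup. A map $\ZZ^d\to G$ is \emph{polynomial} if its Mal'cev coordinates are polynomials. The group operations and the exponential map are polynomial in these coordinates. Maps of degree at most $D$ are polynomial sequences in the sense of \cite{GT2}, for the lower central series with each term repeated $D$ times.

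Let $\|b\|_n$ be the Gowers $U^{q+1}$ norm of a sequence $b$ on $I_n=\ZZ\cap[-c_0n,c_0n]$ (see \cite{GTZ}), where $c_0$ is a large integer depending on the forms. It is dominated by the supremum norm, and a fixed shift of a bounded sequence changes it by $o(1)$. We use three known results, in which $b$ and $b_j$ are real sequences bounded by $1$.

(G1) \emph{Generalized von Neumann theorem} \cite[Lemma 4.4 and Proposition 7.1]{GT1}. For $\delta>0$ there is $\theta>0$ such that, if $n$ is large and $\min_j\|b_j\|_n\le\theta$, then $|\sum_{k\in B}\prod_jb_j(\ell_j(k))|\le\delta n^d$ for every box $B\subset[n]^d$.

(G2) \emph{Inverse theorem} \cite[Theorem 1.3]{GTZ}. For $\theta>0$ there are $\kappa>0$ and a finite list of nilmanifolds with the following property. If $\|b\|_n\ge\theta$, then $b(s)H(a^sy)$ has mean at least $\kappa$ on $I_n$, for some $G/\Lambda$ in the list, $a\in G$, $y\in G/\Lambda$ and $H:G/\Lambda\to[-1,1]$ with Lipschitz constant at most $1/\kappa$.

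(G3) \emph{Equidistribution} \cite[Theorem 8.6 and its erratum, equal sides]{GT2}. Fix $G/\Lambda$, a degree bound, $H\in C(G/\Lambda)$ and $\delta>0$. There are a constant $c$ and finitely many nonzero continuous homomorphisms $\eta:G\to\rr$ with $\eta(\Lambda)\subset\ZZ$ such that the following holds. If $\gamma$ is polynomial and the mean of $H(\gamma(k)\Lambda)$ on $[n]^d$ differs from the Haar integral of $H$ by more than $\delta$, then for one of these homomorphisms
\begin{equation}\label{obs}
\eta(\gamma(k))=P(k)+Q(k/n).
\end{equation}
Here $P$ and $Q$ are polynomials of bounded degree, $P$ is integer-valued, and the coefficients of $Q$ are bounded by $c$.

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities, and a function is semialgebraic if its graph is. By the Tarski--Seidenberg theorem, projections of such sets are semialgebraic.

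\begin{lemma}\label{tame}
Let $Z\subset\rr^D\times[1,\infty)$ be semialgebraic. For $\zeta=(z,n)\in Z$ let $\gamma_\zeta:\ZZ^d\to G$ be a polynomial map of bounded degree, whose coefficients are bounded semialgebraic functions of $\zeta$. Let $H(x,k,y)$ be continuous in $(x,y)\in[0,1]^d\times G/\Lambda$ and periodic in $k\in\ZZ^d$. For integer $n$ set
$$
\mathcal I(\zeta)=n^{-d}\sum_{k\in[n]^d}H(k/n,k,\gamma_\zeta(k)\Lambda).
$$
For every $\delta>0$ there are $n_0$ and a finite semialgebraic cover of $Z$ such that, on each piece, $\mathcal I$ oscillates by at most $\delta$ over the points with integer $n\ge n_0$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim G$. If $G$ is trivial, $\mathcal I$ is a Riemann sum. In general, let $\mathcal I_\infty$ be the mean of $H$ in all three variables, and suppose that $n$ is large and $|\mathcal I(\zeta)-\mathcal I_\infty|>\delta/2$.

Let $t$ be a period of $H$. Up to a small proportion, $[n]^d$ is a disjoint union of progressions $k_0+t[n']^d$, where $n'=\lfloor\kappa n\rfloor$ and $\kappa$ is small in terms of $H$ and $\delta$. On each of them $k$ is constant modulo $t$, and $k/n$ is close to a point of a fixed finite set. So (G3) applies to $\gamma_\zeta(k_0+t\,\cdot)$ for one of them. Changing variables back, we find that $\gamma_\zeta$ satisfies (\ref{obs}), where the coefficients of $Q$ are bounded by some $c'$ and those of $P$ are rational with bounded denominators. The coefficients of $\gamma_\zeta$ are bounded, hence so are those of $P$. Thus $(\eta,P)$ ranges over a finite set.

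For each such pair, the set $Z_{\eta,P}$ of all $\zeta$ for which (\ref{obs}) holds with coefficients of $Q=Q_\zeta$ bounded by $c'$ is semialgebraic, and so is $\zeta\mapsto Q_\zeta$. The complement of the union of these sets is one piece of our cover. It remains to cover each $Z_{\eta,P}$.

Choose $X$ in the Lie algebra with $\eta(\exp X)=1$ and $\exp(aX)\in\Lambda$ for some positive integer $a$. Then
$$
\gamma'_\zeta(k)=\exp(-Q_\zeta(k/n)X)\,\gamma_\zeta(k)\,\exp(-P(k)X)
$$
is a polynomial map into $G'=\ker\eta$, again with bounded degree and bounded semialgebraic coefficients. The sequence $\beta_k=\exp((P(k)\bmod a)X)$ is periodic, and
$$
\gamma_\zeta(k)\Lambda=\exp(Q_\zeta(k/n)X)\,\gamma'_\zeta(k)\,\beta_k\Lambda.
$$
Each $\beta_k$ has a power in $\Lambda$, so $\beta_k\Lambda\beta_k^{-1}$ is commensurable with $\Lambda$. Since $\eta(\Lambda)$ is discrete, $\Lambda'=G'\cap\bigcap_k\beta_k\Lambda\beta_k^{-1}$ is therefore cocompact in $G'$.

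Divide $Z_{\eta,P}$ into finitely many semialgebraic sets, on each of which $Q_\zeta$ is close to a fixed polynomial $Q$. By uniform continuity we can arrange that $\mathcal I$ is there within $\delta/4$ of the corresponding mean for $\gamma'_\zeta$ and
$$
H'(x,k,y\Lambda')=H\bigl(x,k,\exp(Q(x)X)\,y\,\beta_k\Lambda\bigr),\qquad y\in G'.
$$
The induction hypothesis for $G'/\Lambda'$, with $\delta/2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Fix a continuous vector-valued function $\Phi$ on $[0,1]^d\times(A^r)^q$ and $\delta>0$. By a diagonal argument it suffices to find, for every large $n$, some $\sigma$ with $|\int\Phi\,d\nu_n(\sigma)-\int\Phi\,d\nu|\le c\delta$. Fix $M\ge r/\delta$.

Let $\Pi_j(s)$, $s\in\ZZ$, be probability vectors on $A^M$. Define a probability vector $\overline\Pi_j(s)$ on $A^r$ as follows: choose $t$ uniformly in $\{0,\ldots,M-r\}$, choose a word with law $\Pi_j(s-t)$, and read its letters in positions $t,\ldots,t+r-1$, counted from $0$. Set
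$$
\mathcal L_n(\Pi)=n^{-d}\sum_{k\in[n]^d}\ \sum_{w\in(A^r)^q}\Phi(k/n,w)\prod_j\overline\Pi_j(\ell_j(k))(w_j).
$$
If $\Pi^i_j(s)$ is the Dirac mass at $\sigma^i_j[s,M]$, then $\mathcal L_{n_i}(\Pi^i)=\int\Phi\,d\nu_{n_i}(\sigma^i)$. Approximate $\Phi$ by functions constant on boxes and apply (G1) to one factor at a time. We find $\theta>0$ such that $|\mathcal L_n(\Pi)-\mathcal L_n(\Pi')|\le\delta$ whenever $n$ is large and all coordinates of $\Pi-\Pi'$ have norm $\|\cdot\|_n$ at most $2\theta$.

\emph{Approximation by nilsequences.} We use the iteration of \cite{TTV}, starting from a constant $\Pi_j$. Suppose that a coordinate of $\Pi^i_j-\Pi_j$ has norm $\|\cdot\|_{n_i}$ larger than $\theta$. Add the sequence $\kappa H(a^sy)$ from (G2) to that coordinate of $\Pi_j$, and project on the simplex. The mean of $|\Pi^i_j-\Pi_j|^2$ on $I_{n_i}$ drops by at least $\kappa^2$, so the process stops within $2/\kappa^2$ steps.

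Taking products of nilmanifolds, we obtain approximations $\Pi_j(s)=H_j(a^sy)$, with $G/\Lambda$ in a finite list and $H_j$ uniformly Lipschitz with values in the simplex. By the Ascoli--Arzel\`a theorem, along a subsequence we may take $G/\Lambda$ and $H_j$ independent of $i$, at the price of replacing $\theta$ by $2\theta$.

Write $a^sy=\gamma(s)\Lambda$ with $\gamma$ polynomial, and let $X_1,X_2,\ldots$ be the Mal'cev basis. Right multiplication by $\exp(P(s)X_l)$, with $P\in\ZZ[s]$, preserves $\gamma(s)\Lambda$ and the first $l-1$ coordinates, and adds $P$ to the $l$-th. Applying this for $l=1,2,\ldots$, we bring all coefficients into $[0,1]$ while the degree stays bounded. Thus our approximations belong to a fixed family $\Pi^z_j(s)=H_j(\gamma_z(s)\Lambda)$, indexed by the coefficients $z\in[0,1]^D$. For suitable $z_i$ and all large $i$ we have $|\mathcal L_{n_i}(\Pi^{z_i})-\int\Phi\,d\nu|\le2\delta$.

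\emph{Passage to all scales.} The components of $\mathcal L_n(\Pi^z)$ are means as in Lemma \ref{tame}, for the map $k\mapsto(\gamma_z(\ell_j(k)-t))_{j,t}$ into a power of $G$. Take a common refinement of the covers given by that lemma. One piece contains infinitely many points $(z_i,n_i)$. Its projection on the $n$-axis is semialgebraic and unbounded, and so contains a half-line. Hence for every large integer $n$ there is $z$ with $|\mathcal L_n(\Pi^z)-\int\Phi\,d\nu|\le c\delta$.

\emph{Return to sequences.} We construct $\sigma_j$ at random, independently for different $j$. Divide $\ZZ$ into intervals of length $M^2$, and in each choose an independent uniform residue modulo $M$. Fill each block $[s,s+M)$ contained in the interval, with $s$ in that residue class, by an independent word of law $\Pi^z_j(s)$. Fill the remaining positions with a fixed letter.

If $s$ is at distance at least $M$ from the ends of its interval, the law of $\sigma_j[s,r]$ is within $r/M$ of $\overline{\Pi^z_j}(s)$ in total variation. As $\ell_j$ is surjective, this applies to $s=\ell_j(k)$ for all but a proportion $c/M+o(1)$ of $k\in[n]^d$. By independence in $j$, the expectation of $\int\Phi\,d\nu_n(\sigma)$ is within $c\delta+o(1)$ of $\mathcal L_n(\Pi^z)$.

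The terms indexed by $k$ and $k'$ are independent unless $|\ell_j(k-k')|\le2M^2$ for some $j$. So the variance is at most $c_M/n$, and some realization has the required property.
\end{proof}

\end{document}
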